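# Anomalous heat transport in two-dimensional crystals with flexural phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized three phonon Boltzmann equation of a planar crystal, such as graphene, whose atoms move in three dimensions. Numerical computations disagree on whether this equation has a finite heat conductivity. We prove that the conductivity is infinite, at every temperature, for every finite range Euclidean invariant interaction with a stable, non-degenerate spectrum. It grows with the sample size $L$ at least like $\log L$ for a free sheet, and at least like $L^{1/3}$ under tension. Both orders are exact when isotope scattering is present. For crystals with threefold symmetry we compute the coefficient of the logarithm and, under an ergodicity assumption, derive a heat equation on the time scale $L^2/\log L$.

## 1. Introduction

This paper deals with heat conduction in crystals that are one atom thick. We want to decide whether the three phonon Boltzmann equation gives such a crystal a finite conductivity, and to find the macroscopic equation that it implies.

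The atoms of a sheet like graphene are arranged on a planar lattice, but they move in $\mathbb R^3$. Besides two sound waves, the sheet therefore carries bending waves, called *flexural phonons*. In the absence of tension their frequency is $\omega\approx b|k|^2$. Following Peierls [17], the coefficient $\kappa$ of Fourier's law $j=-\kappa\nabla T$ is computed from the linearized kinetic equation
$$\partial_tf+v\cdot\nabla_xf=\mathcal Lf. \tag{1.1}$$
The operator $\mathcal L$ describes the three phonon collisions generated by the cubic part of the potential, and possibly elastic scattering by isotopes.

Equation (1.1) is the standard model for first-principles computations. Since its application to graphene by Lindsay, Broido and Mingo [13], it has given contradictory answers. Bonini, Garg and Marzari [3] found that the collision frequency of flexural phonons is of order $|k|^2$ in a free sheet and $|k|^3$ under tension. If only the diagonal of $\mathcal L$ is kept, $\kappa$ is then finite in the first case and infinite in the second (see also [8]). Solving the full equation numerically, Fugallo et al. [6] and Kuang et al. [10] obtained a finite conductivity for the free sheet, and reached different conclusions on the effect of tension. Han and Ruan [9] later observed that the computed value keeps growing like the logarithm of the number of grid points. They attributed this to momentum conserving collisions of flexural phonons. A logarithmic size dependence was also measured by Xu et al. [21]. To our knowledge, neither convergence nor divergence had been proved.

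We prove the divergence observed in [9], for a general class of crystals. With threefold symmetry and some isotope scattering, our result takes the precise form
$$\kappa(L)=\frac{b^2}{3\pi\Gamma}\log L+O(1),$$
with an explicit constant $\Gamma$ (Theorem 4.3). The reason is that $|k|^2$ is not the rate at which flexural phonons lose their heat current. Their dominant collisions are almost head-on, and act very weakly on odd functions of $k$. Rotation invariance makes all their other collisions equally weak, and the current relaxes at the rate $\Gamma|k|^4$. A similar distinction between odd and even perturbations is known for two-dimensional Fermi gases [11].

Rigorous results on anomalous transport for anharmonic collision operators have mostly concerned chains (see the review [7]). For the FPU-$\beta$ chain, Lukkarinen and Spohn [14] obtained the decay of the current correlation, and Mellet and Merino-Aceituno [15] derived a fractional heat equation. In dimension two, logarithmic anomalies are known for harmonic lattices with conservative noise [2, 1]. In those works the exponent can be read from the collision frequency, which is not the case here. For the macroscopic limit we use the Laplace–Fourier method of [16], where a logarithmic time scale also occurs. As in [15], we combine it with a weighted coercivity estimate and must control a singular mode $1/\omega$.

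Our results are about equation (1.1) only. Four phonon collisions, collisional broadening and the renormalization of the bending rigidity are expected to modify the longest waves of a real sheet [9, 5, 18], and they are not considered.

Sections 2 and 3 introduce the crystal and the collision operator, and Section 4 states the results. Section 5 analyzes the collisions of long waves. The theorems are proved in Sections 6 and 7, using two propositions whose proofs are given in Section 8.

## 2. Vibrations of a crystalline sheet

### 2.1 The microscopic model

Let $\Lambda\subset\mathbb R^2$ be a lattice and $X\subset\mathbb R^2$ a discrete $\Lambda$-periodic set. The atom $x\in X$ has a mass $m_x>0$, periodic in $x$, and a position $y_x\in\mathbb R^3$. The potential energy is
$$U(y)=\sum_{l\in\Lambda}W\big((y_{x+l})_{x\in F}\big),\qquad F\subset X\text{ finite}.$$
The function $W$ is invariant under all isometries of $\mathbb R^3$ and smooth near the flat configuration $y^0_x=(x,0)$. We denote by $W',W'',W'''$ its derivatives at $y^0$, viewed as complex multilinear forms on displacement fields. They vanish when one argument is a constant field. We assume that $y^0$ is an equilibrium, that is, $W'[w]=0$ for every periodic $w$.

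Units are chosen so that $\hbar=k_B=1$ and a cell has area $1$ and mass $1$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

### 2.2 The dispersion relations

A Bloch wave is the product of $e^{ik\cdot x}$ and a periodic field. For two such waves with the same $k$, set $(w,w')=\sum_{x\in X/\Lambda}m_xw_x\cdot\bar w'_x$. The normal modes $w_\alpha$, where $\alpha=(k,j)$ and $j$ labels the branch, are orthonormal solutions of
$$W''[w_\alpha,\bar w]=\omega_\alpha^2\,(w_\alpha,w)\quad\text{for all Bloch waves $w$ with wave vector }k. \tag{2.1}$$
We put $v=\nabla_k\omega$ and $d\alpha=(2\pi)^{-2}\sum_jdk$, and we choose $w_{(-k,j)}=\bar w_{(k,j)}$. The words *odd* and *even* refer to $k\mapsto-k$.

By reflection in the plane of the sheet, the modes split into two classes, *in-plane* and *out-of-plane*. Three acoustic branches vanish at $k=0$. Two are in-plane, and the third is the flexural branch $\omega_0$. A *crossing* is a pair of modes of different classes with the same wave vector and the same positive frequency. Throughout the paper we assume:

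**(H1)** $\omega_\alpha^2>0$ except for the three uniform translations, the in-plane acoustic branches satisfy $\omega\asymp|k|$ near $0$, and $v\ne0$ almost everywhere.

**(H2)** At every crossing, each of the two eigenvalues is simple in its class, and the two velocities $v_\parallel,v_\perp$ are non-zero and different.

The crystal is **free** if $\omega_0\asymp|k|^2$ near $0$. It is **stretched** if $\omega_0\asymp|k|$ and $\limsup_{k\to0}\omega_0/\omega_j<1$ for both in-plane acoustic branches. In either case the set $\Sigma$ of crossings is a finite, possibly empty, union of compact analytic curves. We allow crossings because they occur in graphene.

**Example.** On the triangular lattice of spacing $d$, let
$$U=\frac12\sum_{\text{bonds}}(|y_x-y_{x'}|-d_0)^2+\frac12\sum_x\Big|\sum_{x'\sim x}(y_{x'}-y_x)\Big|^2,\qquad 0<d_0\le d.$$
If $\mathsf d(k)\geq 0$ is the symbol of the graph Laplacian, then $\omega_0^2=(1-d_0/d)\mathsf d+\mathsf d^2$. The in-plane dynamical matrix is $\omega_0^2I$ plus a matrix comparable to $\mathsf d(k)I$. So (H1) holds and $\Sigma$ is empty. The crystal is free for $d_0=d$ and stretched for $d_0<d$.

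Let $N(\alpha)$ be the density of states, at frequency $\omega_\alpha$, of the class of $\alpha$. The following facts about small $k$ come from analytic perturbation theory.

- The function $\omega_0^2$ is even and analytic. In a free crystal, $|\nabla^n\omega_0|\lesssim|k|^{2-n}$, $k\cdot\nabla\omega_0\asymp|k|^2$ and $N\asymp1$. In a stretched crystal there is a Euclidean norm $|\cdot|_*$ with $\nabla(\omega_0-|k|_*)=O(|k|^2)$, and $N\asymp\omega$.
- The squared in-plane acoustic frequencies are the eigenvalues of an analytic $2\times2$ Hermitian matrix vanishing to second order at $0$. Hence $|v|\lesssim1$, $\partial_{|k|}\omega\asymp1$ and $N\asymp\omega$.
- The periodic factor of an acoustic mode differs from a constant unit vector by $O(|k|)$.

## 3. The three phonon collision operator

### 3.1 The linearized operator

Fix a temperature $\Theta>0$. The unknown $f(\alpha)$ in (1.1) is the deviation from $\Theta$ of the temperature of the mode $\alpha$. With the specific heat $c(\omega)=(\omega/2\Theta)^2/\sinh^2(\omega/2\Theta)$, we set
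$$\mathcal H=L^2(c\,d\alpha),\qquad\langle f,h\rangle=\int fh\,c\,d\alpha,\qquad\|f\|^2=\langle f,\bar f\rangle.$$

A *collision* is a triple of modes of positive frequency such that $\omega_1+\omega_2=\omega_3$ and $k_1+k_2=k_3$ modulo the dual lattice. Umklapp processes are thus included. The amplitude
$$B=W'''[w_1,w_2,\bar w_3]$$
vanishes by reflection unless the number of out-of-plane modes is $0$ or $2$, and we keep only these triples. The golden rule (see [22, 19]) gives the collision measure
$$dM=\frac{\pi\Theta}{8}\sqrt{c(\omega_1)c(\omega_2)c(\omega_3)}\,\frac{|B|^2}{(\omega_1\omega_2\omega_3)^2}\,\delta(\Omega)\,d\alpha_1d\alpha_2,\qquad\Omega=\omega_1+\omega_2-\omega_3, \tag{3.1}$$
where a sum over $j_3$ is understood. Writing $[f]=\omega_1f_1+\omega_2f_2-\omega_3f_3$, we define $\mathcal L$ by
$$-\langle\mathcal Lf,h\rangle=\mathcal E(f,h)=\int[f][h]\,dM+g\int\omega^2N\,(f-\Pi f)(h-\Pi h)\,c\,d\alpha. \tag{3.2}$$
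Here $\Pi f$ is the average of $f$ over the modes with the same class and frequency. The last term, denoted $\mathcal E_{\rm el}$, is the isotropic model of isotope scattering. Its strength is $g\ge0$, and $g=0$ is the pure crystal. We put $\mathcal E(f)=\mathcal E(f,\bar f)$.

In (3.1), $\delta(\Omega)$ is the coarea measure on the regular part of $\{\Omega=0\}$, where the branches are analytic and the three velocities are distinct. The marginals of $M$ are then absolutely continuous, so $\mathcal E$ is a closed form by Fatou's lemma. This convention discards nothing for long flexural waves, whose collisions are shown in Section 5 to be non-degenerate.

Conservation of energy reads $\mathcal E(1)=0$. Odd and even functions are orthogonal for $\mathcal E$, and $\Pi f=0$ when $f$ is odd.

### 3.2 The conductivity

Let $e$ be a unit vector of the plane and $v_e=v\cdot e$. For $a\in\{0,1\}$ and $\lambda>0$, the classical variational principle [22] defines
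$$\kappa_a(\lambda)=\sup_{f\text{ real}}\big\{2\langle v_e,f\rangle-\|f\|_\lambda^2\big\},\qquad\|f\|_\lambda^2=\mathcal E(f)+\lambda\langle|v|^af,f\rangle. \tag{3.3}$$
Thus $\kappa_0(\lambda)=\langle v_e,(\lambda-\mathcal L)^{-1}v_e\rangle$ is the Green–Kubo integral cut off at time $1/\lambda$. The quantity $\kappa(L)=\kappa_1(1/L)$ includes the boundary scattering rate $|v|/L$, by which computations such as [9] model a sample of size $L$.

### 3.3 A formal computation

The following count of powers motivates the proofs. In a free crystal, two flexural phonons $q/2\pm p$ can merge into a sound wave $q$ when $|q|\asymp|p|^2$. For an odd flexural perturbation $\omega f=\varphi$, we get
$$[f]=\varphi(p+q/2)-\varphi(p-q/2)\approx q\cdot\nabla\varphi(p).$$
This is smaller than $\varphi$ by a factor $|p|$. The collision frequency $|k|^2$ is therefore replaced by $|k|^4$, and the integral $\int|v|^2|k|^{-4}dk$ diverges logarithmically.

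## 4. Main results

All asymptotic statements are for $\lambda\to0$, with $a\in\{0,1\}$. Constants may depend on the crystal, on $\Theta$ and on $g$.

**Theorem 4.1 (Free crystals).** *For a free crystal and any $g\ge0$, we have $\kappa_a(\lambda)\gtrsim|\log\lambda|$. If $g>0$, then $\kappa_a(\lambda)\asymp|\log\lambda|$.*

**Theorem 4.2 (Stretched crystals).** *For a stretched crystal and any $g\ge0$, we have $\kappa_a(\lambda)\gtrsim\lambda^{-1/3}$. If $g>0$, then $\kappa_a(\lambda)\asymp\lambda^{-1/3}$.*

Theorem 4.2 confirms, for the full operator, the divergence predicted in [3]. Both lower bounds also hold with Tamura's polarization dependent isotope operator [20], since its form is at most $\mathcal E_{\rm el}$ for a suitable $g$.

To compute the coefficient of the logarithm in a free crystal, we need two more assumptions.

**(H3)** The rotation by $2\pi/3$ preserves $\Lambda$, $X$, $F$, the masses and $W$, and the bulk modulus $K$ defined in (4.1) is positive.

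This symmetry makes tensors of order four isotropic. So $\omega_0=b|k|^2+O(|k|^4)$ with $b>0$, and on this branch $N=(4\pi b)^{-1}+O(\omega)$. For a $2\times2$ matrix $A$ with traceless symmetric part $A^\circ$, the elastic energy is
$$\min_{\zeta\text{ periodic}}W''[Ax+\zeta,Ax+\zeta]=K(\operatorname{tr}A)^2+2\mu|A^\circ|^2. \tag{4.1}$$
The antisymmetric part of $A$ drops out by (5.1) and Lemma 5.1(b) below. The sound speeds are $c_{\rm L}=\sqrt{K+\mu}$ and $c_{\rm T}=\sqrt\mu$. The free crystal of Section 2.2 satisfies (H3), with $K=2\mu$.

**(H4)** For all $\delta>0$ and $0\le s<1$, the integral $\int\omega_1^{-s}\delta(\Omega)\,d\alpha_1d\alpha_2$, taken over the collisions with no out-of-plane phonon of frequency below $\delta$, is finite.

This condition is generic. By Lemma 5.5, every crystal lies in a one-parameter family, with the same $b,K,\mu$, almost every member of which satisfies it.

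Lemma 5.4 attaches to each crossing $\gamma\in\Sigma$ a quadratic form $Q_\gamma(k)$. It is the leading term of $B$ when a long flexural wave $k$ is absorbed at $\gamma$. With $d\gamma$ the arc length, we set
$$\Gamma=\Gamma_p+\Gamma_c+\frac{gb}{4\pi},$$
$$\Gamma_p=\frac{\Theta b}{4}\left(\frac1\mu+\frac{4K^4+\mu^4}{(2K^2+\mu^2)(K+\mu)^3}\right),\qquad\Gamma_c=\frac{\Theta}{8\pi}\int_\Sigma\frac{c(\omega)\,|Q_\gamma(e)|^2}{\omega^4\,|v_\parallel-v_\perp|}\,d\gamma. \tag{4.2}$$

**Theorem 4.3 (The coefficient).** *For a free crystal satisfying (H3) and (H4), and $g>0$,*
$$\kappa_a(\lambda)=\frac{b^2}{(4-a)\pi\Gamma}|\log\lambda|+O(1).$$
*For $g=0$, the right-hand side is still a lower bound.*

The macroscopic limit requires that collisions bring the phonons to a common temperature. The next condition expresses this. We assume it, and do not verify it for a particular potential.

**(H5)** The only solutions of $\mathcal E(f)=0$ in $\mathcal H$ are the constants. Moreover, there is a crossing $\gamma$ at which $Q_\gamma\ne0$ and $v_\parallel,v_\perp$ are linearly independent.

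**Theorem 4.4 (Macroscopic limit).** *Consider a free crystal satisfying (H3)–(H5), with $g>0$. Let $f^\varepsilon$ solve*
$$\varepsilon^2|\log\varepsilon|\,\partial_tf^\varepsilon+\varepsilon\,v\cdot\nabla_xf^\varepsilon=\mathcal Lf^\varepsilon,\qquad f^\varepsilon|_{t=0}=f_0\in L^2(\mathbb R^2;\mathcal H).$$
*Then $f^\varepsilon\rightharpoonup T(t,x)$ weakly-$*$ in $L^\infty(0,\infty;L^2(\mathbb R^2;\mathcal H))$ as $\varepsilon\to0$, where*
$$\langle1,1\rangle\,\partial_tT=\frac{b^2}{3\pi\Gamma}\Delta T,\qquad T|_{t=0}=\frac{\langle f_0,1\rangle}{\langle1,1\rangle}.$$

For pure crystals, our upper bounds need an additional assumption on short waves; see Remark 8.1.

## 5. Properties of the operator $\mathcal L$

### 5.1 Rotation invariance

Let $J$ be an antisymmetric $3\times3$ matrix. Differentiating the identity $DW(y)[Jy]=0$ gives the classical sum rules [4, 12]
$$W'[Jy^0]=0,\quad W''[Jy^0,w]=-W'[Jw],\quad W'''[Jy^0,w,w']=-W''[Jw,w']-W''[w,Jw']. \tag{5.1}$$
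For $p\in\mathbb R^2$, define $J_p(u,h)=(-hp,\,p\cdot u)$ on $\mathbb R^2\times\mathbb R$. The field $t_p=J_py^0=(0,p\cdot x)$ is an infinitesimal tilt of the sheet.

**Lemma 5.1.**

*(a) The flexural mode satisfies $w_k=\text{const}+it_k+O(|k|^2)$ on $F$.*

*(b) In a free crystal, $W'[Ax]=0$ for every $2\times2$ matrix $A$.*

*(c) If $\alpha,\alpha'$ have the same wave vector, then $W'''[t_p,w_\alpha,\bar w_{\alpha'}]=(\omega_\alpha^2-\omega_{\alpha'}^2)(J_pw_\alpha,w_{\alpha'})$.*

*Proof.* (a) The eigenvalue $\omega_0^2$ is simple in its class, so $w_k$ can be chosen analytic in $k$. Its linear term is $it_k+\zeta_k$, with $\zeta_k$ periodic. At first order, (2.1) gives $W''[it_k+\zeta_k,\zeta]=0$ for all periodic $\zeta$. Since $W''[t_k,\zeta]=-W'[J_k\zeta]=0$, the field $\zeta_k$ is a zero mode. It is constant by (H1).

(b) By (a) and (5.1),
$$\omega_0(k)^2=W''[t_k,t_k]+O(|k|^3)=W'[(k\cdot x)k]+O(|k|^3).$$
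In a free crystal the quadratic term vanishes, which proves (b) for symmetric $A$. The antisymmetric case is the first identity in (5.1).

(c) Apply (2.1) to both terms in the last identity of (5.1), and use the antisymmetry of $J_p$. ∎

### 5.2 Three types of collisions

Fix a small neighborhood $\mathcal N$ of the crossing modes, and then a small $\delta_0>0$ with $\mathcal N\subset\{\omega>\delta_0\}$. In a collision with $\omega_3<\delta_0$, the three modes are acoustic and $k_1+k_2=k_3$ exactly. For small $k$ and small $q\neq0$, Section 2.2 gives $|\omega_0(k+q)-\omega_0(k)|<\omega_j(q)$ for both in-plane acoustic branches. So if such a collision contains flexural phonons, they are $\alpha_1$ and $\alpha_2$. We call it a *pair collision*, and denote the set of these by $\mathcal P$.

Now consider a collision with $\omega_3\ge\delta_0$ that contains a flexural phonon of frequency less than $\delta$. The other two phonons are of different classes, and their wave vectors and frequencies differ by $o(1)$ as $\delta\to0$. By compactness, we can fix $\delta<\delta_0$ so small that both lie in $\mathcal N$. These are the *crossing collisions*, forming the set $\mathcal C$.

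The remaining collisions form a set $\mathcal O$. They contain no flexural phonon with $\omega<\delta$. Accordingly,
$$\mathcal E=\mathcal E_{\mathcal P}+\mathcal E_{\mathcal C}+\mathcal E_{\mathcal O}+\mathcal E_{\rm el}.$$

### 5.3 Pair collisions

On $\mathcal P$ we write $k_3=q$, $k_1=q/2+p$ and $k_2=q/2-p$.

**Lemma 5.2.** *(i) In a free crystal, $|k_1|\asymp|k_2|\asymp|p|\asymp|q|^{1/2}$ on $\mathcal P$, and*
$$B=W''[(p\cdot x)p,\bar w_3]+O(|p|^3|q|). \tag{5.2}$$
*The marginal of $M|_{\mathcal P}$ on $\alpha_3$ has density $\asymp|q|^{-2}$. Its marginals on $\alpha_1$ and $\alpha_2$ have density $\lesssim|k|^{-2}$.*

*(ii) In a stretched crystal, $|k_1|\asymp|k_2|\asymp|q|$ on $\mathcal P$, and the marginal on $\alpha_3$ has density $\lesssim|q|$.*

*Proof.* (i) Conservation of energy gives $|q|\asymp|p|^2+|q|^2$, hence the first assertion. By Lemma 5.1(a) and (5.1),
$$B=W'''[t_p,t_p,\bar w_3]+O(|p|^3|q|)=W''[(p\cdot x)p,\bar w_3]+W'[J_p^2\bar w_3]+O(|p|^3|q|).$$
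On $F$ we have $w_3=\text{periodic}+i(q\cdot x)u+O(|q|^2)$, with $u$ a constant unit vector. By Lemma 5.1(b), $W'[A\bar w_3]=O(|A||q|^2)$ for every $2\times2$ matrix $A$. This proves (5.2).

The linear form $A\mapsto W''[Ax,\bar w_3]$ has norm $\lesssim|q|$. On antisymmetric matrices its norm is $O(|q|^2)$, by (5.1) and the preceding bound. Testing (2.1) with $e^{iq\cdot x}u$ gives
$$W''[i(q\cdot x)u,\bar w_3]=\omega_3^2+O(|q|^3).$$
So its norm on symmetric matrices is $\asymp|q|$. By (5.2), the mean of $|B|^2/|p|^4$ over the directions $\theta=p/|p|$ is $\asymp|q|^2$.

For fixed $q$, we have $\partial_{|p|}\Omega\asymp|p|$ at resonance. Each ray therefore contains exactly one resonant $p$, and $\delta(\Omega)\,dp\asymp d\theta$. Since $\omega_1\omega_2\omega_3\asymp|q|^3$, the marginal on $\alpha_3$ has density $\asymp|q|^{-2}$. For fixed $k_1$, we have $-\partial_{|q|}\Omega\asymp1$, so $\int\delta(\Omega)\,dq\lesssim|k_1|^2$. The weight in (3.1) is $\lesssim|k_1|^{-4}$, which gives the last bound.

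(ii) Here $|k_1|_*+|k_2|_*=\omega_3+O(|q|^3)$ and $\omega_3-|q|_*\gtrsim|q|$. The triangle inequality gives $|k_1|\asymp|k_2|\asymp|q|$. The function $p\mapsto|q/2+p|_*+|q/2-p|_*$ is convex and equals $|q|_*$ at $p=0$. Hence $\partial_{|p|}\Omega\gtrsim1$ at resonance, and $\int\delta(\Omega)\,dp\lesssim|q|$. The weight in (3.1) is bounded, because $|B|\lesssim|k_1||k_2||q|$. ∎

Under (H3) we need a finer description. For $j\in\{\rm L,T\}$, we use the coordinates
$$\rho=(\omega_3/2b)^{1/2},\qquad n=q/|q|,\qquad\theta=p/|p|.$$
Let $\tau$ be the angle from $n$ to $\theta$, and set
$$\sigma_{\rm L}(\tau)=K+\mu\cos2\tau,\qquad\sigma_{\rm T}(\tau)=\mu\sin2\tau.$$

**Lemma 5.3.** *In a free crystal satisfying (H3), $dM=M_j\,\frac{d\rho}{\rho}\,dn\,d\theta$ on $\mathcal P$. The functions $|q|/\rho^2$, $|p|/\rho$ and $M_j$ are smooth up to $\rho=0$, and even in $n$ and in $\theta$ separately. At $\rho=0$,*
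$$\frac{|q|}{\rho^2}=\frac{2b}{c_j},\qquad\frac{|p|}{\rho}=1,\qquad M_j=\frac{\Theta\,\sigma_j(\tau)^2}{64\pi^3b^3c_j^4}.$$

*Proof.* We use the long wave expansion of [4, Chapter V]. The $2\times2$ acoustic matrix is $|q|^2(\mu I+Kn\otimes n)+O(|q|^3)$. The mode with polarization $u=n$ or $u=n^\perp$ is
$$w_3=\text{const}+i|q|\,(Ax+\zeta_A)+O(|q|^2),\qquad A=u\otimes n,$$
where $\zeta_A$ is the minimizer in (4.1). Since $K>0$, the two sound speeds differ. So $\omega_3/|q|$ and $w_3$ are smooth in $(|q|,n)$ up to $|q|=0$. Similarly, $\omega_0/|k|^2$ is smooth in polar coordinates. The implicit function theorem, applied to $\omega_3=2b\rho^2$ and then to $\rho^{-2}\Omega=0$, gives the statements on $|q|$ and $|p|$.

After subtraction of constants, $w_1,w_2,w_3$ are smooth multiples of $\rho,\rho,\rho^2$. Thus $|B|^2/\rho^8$ is smooth, and so is $M_j$. Polarizing (4.1) and using (5.2), we get $|B|^2=\rho^4|q|^2(\sigma_j^2+O(\rho))$. Up to factors $1+O(\rho)$,
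$$\omega_1\omega_2\omega_3=b^2\rho^4c_j|q|,\qquad\delta(\Omega)\,dp=\frac{d\theta}{4b},\qquad dq=\frac{8b^2\rho^4}{c_j^2}\,\frac{d\rho}\rho\,dn.$$
Substitution in (3.1) gives the value of $M_j$. The symmetries come from the exchange of $\alpha_1$ and $\alpha_2$, and from the reversal of all wave vectors. ∎

### 5.4 Crossing collisions

On $\mathcal C$, let $k$ be the wave vector of the long flexural phonon. We write the marginal of $M|_{\mathcal C}$ on this phonon as $\nu(k)\,\omega^{-2}c\,d\alpha$.

**Lemma 5.4.** *We have $\nu(k)\lesssim|k|^4$. In a free crystal, moreover:*

*(i) There are quadratic forms $Q_\gamma$, $\gamma\in\Sigma$, such that $|B|=|Q_\gamma(k)|+O(|k|^3)$ for collisions within distance $O(|k|)$ of $\gamma$. This holds whichever class $\alpha_3$ belongs to.*

*(ii) The marginals of $|k|^{-1/2}M|_{\mathcal C}$ on the two other phonons have bounded densities.*

*(iii) Under (H3), $\nu(k)=\Gamma_c|k|^4+O(|k|^5)$.*

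*Proof.* Say the long phonon is $\alpha_1$. Near a crossing, $B$ is analytic in $(k,k_2)$. By Lemma 5.1(a) and (c),
$$B=i\big(\omega_{j_2}^2-\omega_{j_3}^2\big)\,(J_kw_{j_2},w_{j_3})+B^{(2)}(k)+O(|k|^3), \tag{5.3}$$
where all coefficients are evaluated at $k_2$ and $B^{(2)}$ is quadratic in $k$. At resonance,
$$\omega_{j_2}(k_2)-\omega_{j_3}(k_2)=v_{j_3}(k_2)\cdot k-\omega_0(k)+O(|k|^2).$$
Hence $B=O(|k|^2)$. Since $\nabla_{k_2}\Omega=v_2-v_3\ne0$, the resonant curve in $k_2$ is $O(|k|)$-close to the crossing curve in $C^1$. It follows that $\nu\lesssim|k|^4$.

In a free crystal $\omega_0=O(|k|^2)$, so (5.3) becomes a quadratic form in $k$ plus $O(|k|^3)$. This uses only the relation $\omega_{j_2}(k_2)-\omega_{j_3}(k_2+k)=O(|k|^2)$. Exchanging $\alpha_2$ with $\alpha_3$ and reversing $k$ preserves that relation and conjugates $B$. This proves (i).

For (ii), the weight in (3.1) is bounded on $\mathcal C$. At fixed $k_2$ we have $\nabla_k\Omega=-v_3+O(|k|)$, and at fixed $k_3$ we have $\nabla_k\Omega=-v_2+O(|k|)$. Both are non-zero by (H2). The level sets are thus uniformly Lipschitz graphs, and $\int|k|^{-1/2}\delta(\Omega)\,dk\lesssim1$.

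Finally, the long phonon can be $\alpha_1$ or $\alpha_2$, and $\alpha_3$ can be of either class. Adding these four contributions in (3.1) gives
$$\nu(k)=\frac\Theta{8\pi}\int_\Sigma\frac{c(\omega)|Q_\gamma(k)|^2}{\omega^4|v_\parallel-v_\perp|}\,d\gamma+O(|k|^5).$$
The leading term is a quartic form. Under (H3) it is invariant under rotation by $2\pi/3$, hence equal to $\Gamma_c|k|^4$. ∎

### 5.5 The remaining collisions

In a collision of $\mathcal O$, each mode differs from a constant by $O(\omega)$ on $F$. So $|B|\lesssim\omega_1\omega_2\omega_3$, and (H4) implies
$$M(\mathcal O)<\infty,\qquad M\big(\mathcal O\cap\{\min(\omega_1,\omega_2)\le u\}\big)\le C_su^s\quad(u>0,\ 0\le s<1). \tag{5.4}$$

**Lemma 5.5.** *Let $U$ be a free crystal satisfying (H1)–(H3), and set*
$$U_t=U+\frac t2\sum_xm_x^{-1}|\partial U/\partial y_x|^2.$$
*For almost every $t\in[0,1]$, $U_t$ is a free crystal satisfying (H1)–(H4), with the same $b,K,\mu$.*

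*Proof.* The modes are unchanged, and the frequencies become $\tilde\omega=\omega\sqrt{1+t\omega^2}$. So only (H4) needs proof. We have $\partial_t\tilde\omega=\tilde\omega\phi$, with $\phi=\omega^2/(2+2t\omega^2)$. At a zero of $\Omega_t=\tilde\omega_1+\tilde\omega_2-\tilde\omega_3$,
$$-\partial_t\Omega_t=\tilde\omega_1(\phi_3-\phi_1)+\tilde\omega_2(\phi_3-\phi_2)\gtrsim\omega_1\omega_2\omega_3,$$
because $\phi_3-\phi_1\asymp\tilde\omega_3^2-\tilde\omega_1^2\ge\tilde\omega_2\tilde\omega_3$. In particular there is at most one zero in $t$. At that zero $\omega_3\ge\max(\omega_1,\omega_2)$, so
$$\omega_1^{-s}\int_0^1\delta(\Omega_t)\,dt\lesssim(\omega_1\omega_2)^{-(3+s)/2}.$$
For $s<1$, this is integrable once long flexural waves are excluded. We conclude by Fubini's theorem, using countably many values of $\delta$ and $s$. ∎

### 5.6 Coercivity

Define $V=\omega$ on the in-plane modes with $\omega<\delta$, and $V=\omega^2N$ on all other modes. In a free crystal, $V\asymp|k|^4$ on long flexural waves. By (H2), $N\gtrsim1$ and $V\gtrsim1$ on $\mathcal N$. Since $\int d\alpha/N\le2\max\omega$, the function $1/V$ is integrable outside any neighborhood of the origin in the flexural branch.

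**Lemma 5.6.** *In a free crystal with $g>0$, every odd $f$ satisfies $\int V|f|^2d\alpha\lesssim\mathcal E(f)$. Consequently, for odd $R$ and arbitrary $f$,*
$$|\langle R,f\rangle|^2\lesssim\mathcal E(f)\int\frac{|R|^2}V\,d\alpha. \tag{5.5}$$

*Proof.* Since $\Pi f=0$, the form $\mathcal E_{\rm el}$ controls $\int\omega^2N|f|^2d\alpha$. It remains to treat long in-plane waves. Multiply the inequality
$$|\omega_3f_3|^2\le3\big(|[f]|^2+|\omega_1f_1|^2+|\omega_2f_2|^2\big)$$
by $|q|$ and integrate it against $M|_{\mathcal P}$. By Lemma 5.2(i), the left side is comparable to $\int\omega|f|^2d\alpha$ over in-plane modes with $\omega<\delta_0$. The right side is bounded by a multiple of $\mathcal E(f)+\int\omega^2|f|^2d\alpha$, the integral being over flexural modes with $\omega<\delta_0$. This is $\lesssim\mathcal E(f)$. ∎

## 6. Proof of Theorems 4.1 and 4.2

Fix a small $r_0>0$. For $0<r\ll r_0$, let $\eta(|k|)\in[0,1]$ be a smooth cutoff, equal to $1$ on $[2r,r_0]$ and supported in $[r,2r_0]$. We choose it so that $|\eta^{(n)}(u)|\lesssim u^{-n}$ for each $n$, uniformly in $r$. By (3.3), every real $\chi$ gives the lower bound
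$$\kappa_a(\lambda)\ge\langle v_e,\chi\rangle^2/\|\chi\|_\lambda^2. \tag{6.1}$$

*Proof of Theorem 4.1.* Take $\chi=\eta\,v_e|k|^{-4}$ on the flexural branch, and $\chi=0$ elsewhere. Since $v_e\gtrsim|k|$ in a cone around $e$, we have $\langle v_e,\chi\rangle\gtrsim|\log r|$.

The function $\varphi=\omega\chi$ is odd, and $|\nabla\varphi|\lesssim|k|^{-2}$. On $\mathcal P$, therefore,
$$|[\chi]|=|\varphi(p+q/2)-\varphi(p-q/2)|\lesssim|q||p|^{-2}\lesssim1,$$
and $[\chi]=0$ unless $|q|\gtrsim r^2$. Lemma 5.2(i) gives $\mathcal E_{\mathcal P}(\chi)\lesssim|\log r|$. Next, $\mathcal E_{\mathcal O}(\chi)=0$, and Lemma 5.4 gives
$$\mathcal E_{\mathcal C}(\chi)+\mathcal E_{\rm el}(\chi)\lesssim\int|k|^4\chi^2dk\lesssim|\log r|.$$
Finally, $\lambda\langle|v|^a\chi,\chi\rangle\lesssim\lambda r^{a-4}$. Choosing $r=\lambda^{1/(4-a)}$ in (6.1) proves the lower bound.

Now let $g>0$. The supremum in (3.3) can be restricted to odd functions, so Lemma 5.6 gives
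$$\kappa_a(\lambda)\lesssim\int\frac{v_e^2\,d\alpha}{V+\lambda|v|^a}\lesssim1+\int_{|k|<r_0}\frac{|k|^2\,dk}{|k|^4+\lambda|k|^a}\lesssim|\log\lambda|.\qquad∎$$

*Proof of Theorem 4.2.* Take $\chi=v_e\mathbf 1_{\{r<|k|<2r\}}$ on the flexural branch, and $\chi=0$ elsewhere. Then $\langle v_e,\chi\rangle\asymp r^2$. Lemmas 5.2(ii) and 5.4, together with $N\asymp\omega$, give
$$\mathcal E_{\mathcal P}(\chi)\lesssim r^5,\qquad\mathcal E_{\mathcal C}(\chi)\lesssim r^6,\qquad\mathcal E_{\rm el}(\chi)\lesssim r^5,\qquad\mathcal E_{\mathcal O}(\chi)=0.$$
Thus $\kappa_a(\lambda)\gtrsim r^4/(r^5+\lambda r^2)$, and we choose $r=\lambda^{1/3}$. If $g>0$, we restrict (3.3) to odd functions and keep only $\mathcal E_{\rm el}$:
$$\kappa_a(\lambda)\le\int\frac{v_e^2\,d\alpha}{g\omega^2N+\lambda|v|^a}\lesssim1+\int_{\mathbb R^2}\frac{dk}{|k|^3+\lambda}\lesssim\lambda^{-1/3}.\qquad∎$$

## 7. Proof of Theorems 4.3 and 4.4

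From now on the crystal is free and satisfies (H3) and (H4). Let $D_r$ be the set of flexural modes with $|k|<r$. We rely on two propositions, proved in Section 8. The first gives an approximate solution of $-\mathcal L\chi=v_e$.

**Proposition 7.1.** *For small $r$ there is a real odd function $\chi$, supported in $\{\omega<\delta\}$, with the following properties, uniformly in $r$.*

*(a) On the flexural branch, $|\chi|\lesssim|k|^{-3}\mathbf 1_{\{|k|\ge r\}}$. On the in-plane branches, $|\chi|\lesssim|k|^{-1}\mathbf 1_{\{|k|\gtrsim r^2\}}$.*

*(b) Both $\langle v_e,\chi\rangle$ and $\mathcal E(\chi)$ equal $\frac{b^2}{\pi\Gamma}|\log r|+O(1)$.*

*(c) If $g>0$, then for all $f$ in the domain of $\mathcal E$,*
$$\langle v_e,f\rangle=\mathcal E(\chi,f)+\langle v_e\mathbf 1_{D_r},f\rangle+O\big(\mathcal E(f)^{1/2}\big).$$

The second says that long flexural waves share a common temperature.

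**Proposition 7.2.** *Assume (H5) and $g>0$. There is $\delta_1>0$ such that, for every $f$ in the domain of $\mathcal E$, some number $T(f)$ satisfies*
$$\int_{\text{flexural},\ \omega<\delta_1}\omega^2|f-T(f)|^2\,d\alpha\lesssim\mathcal E(f).$$

### 7.1 The conductivity

*Proof of Theorem 4.3.* Let $r=\lambda^{1/(4-a)}$ and $\Psi(f)=2\langle v_e,f\rangle-\|f\|_\lambda^2$. By Proposition 7.1(a), $\lambda\langle|v|^a\chi,\chi\rangle\lesssim1$. So (b) gives
$$\kappa_a(\lambda)\ge\Psi(\chi)=\frac{b^2}{\pi\Gamma}|\log r|+O(1).$$
Let now $g>0$. Since $\int_{D_r}|v|^{2-a}d\alpha\lesssim\lambda$, we have $|\langle v_e\mathbf 1_{D_r},f\rangle|\lesssim\|f\|_\lambda$. Using (c), we get for every real $f$
$$\Psi(\chi+f)-\Psi(\chi)=2\big(\langle v_e,f\rangle-\mathcal E(\chi,f)-\lambda\langle|v|^a\chi,f\rangle\big)-\|f\|_\lambda^2\le C\|f\|_\lambda-\|f\|_\lambda^2\le C^2.\qquad∎$$

### 7.2 Laplace–Fourier transform and a priori estimates

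We turn to Theorem 4.4. By Lemmas 5.2 and 5.4 and by (5.4), the domain of $\mathcal E$ is dense. So $\mathcal L$ is self-adjoint and non-positive. Since $v$ is bounded, the Fourier transform in $x$ solves the kinetic equation by a contraction semigroup. In particular, $f^\varepsilon$ is bounded in $L^\infty(0,\infty;L^2(\mathbb R^2;\mathcal H))$.

Put $\ell=|\log\varepsilon|$. Fix $z>0$ and $\xi=|\xi|e\ne0$ with $\hat f_0(\xi)\in\mathcal H$. Let $f$ be the Laplace–Fourier transform of $f^\varepsilon$ at $(z,\xi)$. For every $h$ in the domain of $\mathcal E$,
$$\varepsilon^2\ell\,\langle zf-\hat f_0,h\rangle+i\varepsilon|\xi|\langle v_eh,f\rangle+\mathcal E(h,f)=0. \tag{7.1}$$
Taking $h=\bar f$ and the real part, we find
$$\|f\|\le\|\hat f_0\|/z,\qquad\mathcal E(f)\le\varepsilon^2\ell\,\|\hat f_0\|^2/z. \tag{7.2}$$
Constants below may depend on $z$, $\xi$ and $\|\hat f_0(\xi)\|$.

Consider a subsequence along which $f$ converges weakly in $\mathcal H$. The limit annihilates $\mathcal E$ by lower semicontinuity, so it is a constant $\hat T$ by (H5). Proposition 7.2, restricted to $\delta_1/2<\omega<\delta_1$, shows that $T(f)\to\hat T$.

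### 7.3 The limit of the heat flux

*Proof of Theorem 4.4.* With $h=1$, equation (7.1) becomes
$$\langle zf-\hat f_0,1\rangle+i|\xi|\,j^\varepsilon=0,\qquad j^\varepsilon=\frac{\langle v_e,f\rangle}{\varepsilon\ell}. \tag{7.3}$$
Take $r=\varepsilon^{1/3}$. Proposition 7.1(c) and (7.2) give
$$j^\varepsilon=\frac{\mathcal E(\chi,f)}{\varepsilon\ell}+\frac{\langle v_e\mathbf 1_{D_r},f\rangle}{\varepsilon\ell}+O(\ell^{-1/2}). \tag{7.4}$$

*The first term.* We have $\|\chi\|\lesssim r^{-2}$. So (7.1) with $h=\chi$ gives
$$\frac{\mathcal E(\chi,f)}{\varepsilon\ell}=-\frac{i|\xi|}{\ell}\langle v_e\chi,f\rangle+O(\varepsilon^{1/3}).$$
On the flexural modes with $\omega<\delta_1$, we have $\int|v_e\chi|^2\omega^{-2}d\alpha\lesssim r^{-6}=\varepsilon^{-2}$. On all other modes, $\int|v_e\chi|^2d\alpha\lesssim\ell$. Proposition 7.2 and (7.2) therefore give $\langle v_e\chi,f-T(f)\rangle=O(\ell^{1/2})$. By Proposition 7.1(b),
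$$\frac{\mathcal E(\chi,f)}{\varepsilon\ell}\longrightarrow-i|\xi|\frac{b^2}{3\pi\Gamma}\hat T.$$

*The second term.* Fix $\beta>0$ and put $r'=\varepsilon^{1/3+\beta}$. Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define the even function
$$h=\zeta(2\omega/r'^2)\ \text{ on out-of-plane modes},\qquad h=\zeta(\omega/r'^2)\ \text{ on in-plane modes}.$$
Then $\mathcal E_{\rm el}(h)=0$, and $\mathcal E_{\mathcal C}(h)\lesssim r'^6$ by Lemma 5.4. By (5.4), $\mathcal E_{\mathcal O}(h)\lesssim r'^{4+2s}$ for each $s<1$. On $\mathcal P$, with $G(u)=u\zeta(2u/r'^2)$,
$$[h]=G(\omega_1)+G(\omega_2)-2G\Big(\frac{\omega_1+\omega_2}2\Big).$$
This vanishes unless $\rho\asymp r'$. In that range it is $O(r'^4)$, because $|\omega_1-\omega_2|\lesssim\rho^3$ and $|G''|\lesssim r'^{-2}$. Hence $\mathcal E_{\mathcal P}(h)\lesssim r'^8$. Choosing $s$ close to $1$, we obtain $\mathcal E(h)\le C_\beta\varepsilon^2$. Now (7.1) and (7.2) give
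$$\frac{|\langle v_eh,f\rangle|}{\varepsilon\ell}\lesssim\|h\|+\Big(\frac{\mathcal E(h)}{\varepsilon^2\ell}\Big)^{1/2}\longrightarrow0.$$

The function $R=v_e(\mathbf 1_{D_r}-h)$ is odd, and its flexural part is supported in $r'\lesssim|k|\le r$. So $\int R^2V^{-1}d\alpha\lesssim1+\beta\ell$. By (5.5),
$$\limsup_{\varepsilon\to0}\frac{|\langle R,f\rangle|}{\varepsilon\ell}\lesssim\beta^{1/2}.$$
As $\beta$ is arbitrary, the second term of (7.4) tends to zero.

*Conclusion.* Passing to the limit in (7.3), we obtain
$$\Big(z\langle1,1\rangle+\frac{b^2}{3\pi\Gamma}|\xi|^2\Big)\hat T=\langle\hat f_0,1\rangle.$$
This identifies $\hat T$ as the transform of the function $T$ in the theorem, so the whole family converges. By (7.2) and dominated convergence in $\xi$, $f^\varepsilon$ converges to $T$ against every test function $e^{-zt}u$ with $u\in L^2(\mathbb R^2;\mathcal H)$. These span a dense subspace of $L^1(0,\infty;L^2(\mathbb R^2;\mathcal H))$, and $f^\varepsilon$ is bounded in its dual. ∎

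## 8. Proof of Propositions 7.1 and 7.2

### 8.1 The corrector

*Proof of Proposition 7.1.* **Step 1: definition.** Let $\varphi(k)=\eta(|k|)\,k\cdot e/|k|^2$. On $\mathcal P$, put
$$\Phi=\varphi(k_1)+\varphi(k_2)=\int_{-1/2}^{1/2}q\cdot\nabla\varphi(p+uq)\,du,\qquad\psi(\alpha_3)=\frac{\int\Phi M_j\,d\theta}{\int M_j\,d\theta}.$$
Define $\chi^\circ=\varphi/\omega$ on the flexural branch, $\chi^\circ=\psi/\omega$ on the in-plane modes with $\omega<\delta_0$, and $\chi^\circ=0$ elsewhere. Set
$$\chi=\frac{2b^2}\Gamma\chi^\circ.$$
The function $\Phi$ is bounded, odd in $n$ and even in $\theta$. It vanishes unless $r\lesssim\rho\lesssim r_0$. So $\chi$ is odd and satisfies (a), and it is supported in $\{\omega<\delta\}$ if $r_0$ is small.

**Step 2: the function $[\chi^\circ]$ on $\mathcal P$.** We write $S^m$ for any function whose derivatives of all orders with respect to $\rho\partial_\rho$, $\partial_n$, $\partial_\theta$ are $O(\rho^m)$, uniformly in $r$. By Lemma 5.3, $[\chi^\circ]=\Phi-\psi=S^0$.

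Let $\vartheta$ be the angle from $e$ to $\theta$, so that $\vartheta-\tau$ is the angle from $e$ to $n$. Where $\eta=1$, we have $\rho^2n\cdot\nabla\varphi(\rho\theta)=-\cos(\vartheta+\tau)$. We average over $\tau$ at fixed $n$, with the even weight $\sigma_j^2$. For $3r<\rho<2r_0/3$, this yields
$$[\chi^\circ]=\Delta_j+S^1,\qquad\Delta_j=-\frac{2b}{c_j}\big(\cos(\vartheta+\tau)-z_j\cos(\vartheta-\tau)\big),\qquad z_j=\frac{\int\sigma_j^2\cos2\tau\,d\tau}{\int\sigma_j^2\,d\tau}.$$
Here $z_{\rm T}=0$ and $z_{\rm L}=2K\mu/(2K^2+\mu^2)$. Identify the plane with $\mathbb C$ so that $e=1$ and $n=e^{i(\vartheta-\tau)}$. Expanding the cosines, we find at fixed $\theta$
$$\int\sigma_j^2\,\Delta_j\,n\,dn=-\frac b{c_j}I_j\,(\cos2\vartheta,\sin2\vartheta),\qquad I_j=(1-z_j^2)\int_0^{2\pi}\sigma_j^2\,d\tau. \tag{8.1}$$
Explicitly, $I_{\rm T}=\pi\mu^2$ and $I_{\rm L}=\pi(4K^4+\mu^4)/(2K^2+\mu^2)$. Comparing with (4.2),
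$$\Gamma_p=\frac{\Theta b}{4\pi}\sum_j\frac{I_j}{c_j^6}. \tag{8.2}$$

**Step 3: the action of pair collisions.** In $\mathcal E_{\mathcal P}(\chi^\circ,f)$, the term containing $f_3$ vanishes by the choice of $\psi$. The terms containing $f_1$ and $f_2$ are equal. At fixed $n$, write $[\chi^\circ]M_j\,\frac{d\rho}\rho\,d\theta=G_j(p,n)\,dp$. Then
$$\mathcal E_{\mathcal P}(\chi^\circ,f)=2\sum_j\int\!\!\int G_j(p,n)\,(\omega f)(p+q/2)\,dp\,dn.$$
By Lemma 5.3, $G_j=S^{-2}$, $G_j$ is exactly odd in $n$, and $q/2=(b/c_j)|p|^2n+S^3$.

Change variables to $k=p+q/2$. Taylor expansion of $G_j$ and of the Jacobian shows that the new density is
$$G_j-\operatorname{div}(G_j\,q/2)+O(1),$$
evaluated at $p=k$. The first term integrates to zero in $n$, and the second is $O(|k|^{-1})$. For $4r<|k|<r_0/2$, Step 2 and Lemma 5.3 give
$$G_j\,\frac q2=\frac{\Theta}{64\pi^3b^2c_j^5}\,\sigma_j^2\Delta_j\,n+S^1.$$
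We now use (8.1), (8.2) and the identity $\operatorname{div}(\cos2\vartheta,\sin2\vartheta)=2\cos\vartheta/|k|$. The result is $\mathcal E_{\mathcal P}(\chi^\circ,f)=\langle R_p,f\rangle$, where $R_p$ is odd, is supported on the flexural modes with $|k|\ge r/2$, and is $O(|k|)$. Moreover,
$$R_p=\frac{(2\pi)^2\omega}{c(\omega)}\left(\frac{\Theta}{16\pi^3b}\sum_j\frac{I_j}{c_j^6}\,\frac{\cos\vartheta}{|k|}+O(1)\right)=\frac{\Gamma_p}b\,k\cdot e+O(|k|^2)$$
for $4r<|k|<r_0/2$.

**Step 4: the other terms.** Define $R=R_p+(\nu+g\omega^2N)\chi^\circ$ on the flexural branch, and $R=0$ elsewhere. It is odd, is $O(|k|)$, and vanishes for $|k|<r/2$. By Lemma 5.4(iii) and the expansion $v_e=2b\,k\cdot e+O(|k|^3)$,
$$R=\frac{\Gamma}{2b^2}\,v_e+O(|k|^2)\qquad\text{for }4r<|k|<r_0/2. \tag{8.3}$$
Let $\chi^\circ_\parallel$ be the in-plane part of $\chi^\circ$. Since $\psi$ is bounded, (5.4) gives
$$\mathcal E_{\mathcal O}(\chi^\circ)+\mathcal E_{\rm el}(\chi_\parallel^\circ)\lesssim1. \tag{8.4}$$
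As $\chi^\circ$ vanishes on $\mathcal N$, it follows that
$$\mathcal E(\chi^\circ)=\langle R,\chi^\circ\rangle+O(1)=\frac\Gamma{2b^2}\langle v_e,\chi^\circ\rangle+O(1).$$
A direct integration gives $\langle v_e,\chi^\circ\rangle=\frac1{2\pi}|\log r|+O(1)$. This proves (b), for every $g\ge0$.

For (c), we may assume that $f$ is odd. The difference $\mathcal E(\chi^\circ,f)-\langle R,f\rangle$ consists of $\mathcal E_{\mathcal O}(\chi^\circ,f)$, of $\mathcal E_{\rm el}(\chi^\circ_\parallel,f)$, and of the terms of $\mathcal E_{\mathcal C}$ in which $f$ is evaluated in $\mathcal N$. The first two are $O(\mathcal E(f)^{1/2})$ by (8.4). By the Cauchy–Schwarz inequality and Lemmas 5.4(ii) and 5.6, the last terms are bounded by a multiple of
$$\Big(\int|k|^{1/2}\varphi^2\,dk\Big)^{1/2}\Big(\int_{\mathcal N}|f|^2d\alpha\Big)^{1/2}\lesssim\mathcal E(f)^{1/2}.$$

Finally, let $R'=(2b^2/\Gamma)R-v_e(1-\mathbf 1_{D_r})$. This function is odd and bounded. On the flexural branch it vanishes for $|k|<r/2$, is $O(|k|)$ for $r/2\le|k|\le4r$, and is $O(|k|^2)$ in the range of (8.3). Hence $\int R'^2V^{-1}d\alpha\lesssim1$, and (5.5) proves (c). ∎

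### 8.2 The temperature of long waves

*Proof of Proposition 7.2.* Put $E=\mathcal E(f)^{1/2}$. Let $G(\omega)$ and $H(\omega)$ be the values of $\omega\Pi f$ on the out-of-plane and in-plane classes. Since $N\gtrsim1$ on long flexural waves and on $\mathcal N$, the form $\mathcal E_{\rm el}$ gives
$$\int\omega^2|f-\Pi f|^2d\alpha\lesssim E^2\quad\text{on these two sets}. \tag{8.5}$$
The marginals of $M|_{\mathcal C}$ are bounded by Lemma 5.4, so $\mathcal E_{\mathcal C}(\Pi f)\lesssim E^2$.

Let $\gamma$ be the crossing in (H5), and $\omega_*$ its frequency. Restrict $k$ to a cone where $|Q_\gamma(k)|\gtrsim|k|^2$, and $k_2$ to a small neighborhood of $\gamma$. There the weight in (3.1) is bounded below. For fixed $k$, the map $k_2\mapsto(\omega_2,\Omega)$ has Jacobian $\det(v_2,v_2-v_3)\ne0$. So, for small $\delta_1$, the image of $M$ under $(\omega_1,\omega_2)$ dominates a multiple of Lebesgue measure on
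$$(0,\delta_1)\times(\omega_*-3\delta_1,\omega_*+3\delta_1).$$
By Lemma 5.4(i), this holds for either class of $\alpha_3$. Therefore both functions
$$Z(s,t)=G(s)+G(t)-H(s+t),\qquad Z'(s,t)=G(s)+H(t)-G(s+t)$$
have $L^2$ norm $O(E)$ on this rectangle.

Choose test functions $\zeta$ on $(\omega_*-\delta_1,\omega_*+\delta_1)$ and $\zeta_1$ on $(0,\delta_1)$, each of integral $1$. Set $\tilde H(s)=\int H(s+t)\zeta(t)\,dt$, and define $\tilde G$ in the same way. For $0\le s_0\le\delta_1$,
$$\tilde H''(s_0)=-\iint Z(s,t)\,\partial_s\partial_t\big[\zeta_1(s)\zeta(s+t-s_0)\big]\,ds\,dt=O(E).$$
Indeed, the terms $G(s)$ and $G(t)$ integrate to zero, and so does the term containing $\zeta_1'$. Similarly, $\tilde G''=O(E)$.

Now average $Z$ and $Z'$ against $\zeta(t)$. With $S=\tilde H(0)-\tilde G(0)$, we get, in $L^2(0,\delta_1)$,
$$G(s)=S+\tilde H'(0)\,s+O(E),\qquad G(s)=-S+\tilde G'(0)\,s+O(E).$$
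The number $S$ is the coefficient of the singular mode $1/\omega$. Subtracting the two relations shows that $S=O(E)$. Hence $G(s)=T(f)s+O(E)$ in $L^2(0,\delta_1)$, with $T(f)=\tilde H'(0)$. Since $N\asymp1$ on long flexural waves, this and (8.5) prove the proposition. ∎

**Remark 8.1 (Pure crystals).** In Sections 7 and 8, the condition $g>0$ is needed only for Lemma 5.6 and Proposition 7.2. Suppose instead that $g=0$, that $\Gamma_c>0$, and that short waves have a gap, in the sense that for every $\delta>0$
$$\inf_T\int_{\omega\ge\delta}|f-T|^2d\alpha\le C_\delta\,\mathcal E(f).$$
Let $T$ attain the infimum. Since $[f-T]=[f]$ and $\nu\asymp|k|^4$, Lemma 5.4 gives
$$\int_{\text{flexural},\ \omega<\delta}\omega^2|f-T|^2d\alpha\lesssim\mathcal E_{\mathcal C}(f)+\int_{\mathcal N}|f-T|^2d\alpha\lesssim\mathcal E(f).$$
This is the conclusion of Proposition 7.2. For odd $f$ we have $T=0$, and the proof of Lemma 5.6 then applies with $N$ replaced by $1$ in the definition of $V$. So the equality in Theorem 4.3 and the conclusion of Theorem 4.4 hold for such pure crystals too.
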